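# All degenerate solutions to the massive Dirac equation, including localized states and wave-like states in source-free fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We describe all degenerate solutions to the massive Dirac equation, that is, all spinors that solve it for more than one real 4-potential. They are chirally rescaled solutions of a Majorana equation whose mass is transported along the current. This gives an existence and uniqueness theorem for degenerate initial data, and explicit solutions that are exponentially localized in three dimensions. We then remove, separately, the two restrictions on the fields of the known wave-like solutions. Bounded degenerate solutions exist in a source-free standing wave of any amplitude and sufficiently high frequency. They also exist in circularly polarized waves of any amplitude and any frequency in a dielectric. Finally, we prove that for every bounded degenerate solution the supremum of the angular speed of the spin axis is at least $2m$, whatever the field, and that this constant is sharp.

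## 1. Introduction

Consider the Dirac equation in natural units,

$$i\gamma^\mu\partial_\mu\Psi+a_\mu\gamma^\mu\Psi-m\Psi=0, \tag{1}$$

with the standard Dirac matrices, constant mass $m>0$ and real $a_\mu=qA_\mu$. Kechriniotis et al. [1] proved that a nonzero solution is degenerate exactly when $\Psi^\dagger\gamma\Psi\equiv0$, where $\gamma=\gamma^0+i\gamma^1\gamma^2\gamma^3$. It then solves (1) for all 4-potentials $a_\mu+s\kappa_\mu$, where $\kappa_\mu$ is a null vector determined by $\Psi$ and $s$ is any real function.

Several families of such solutions have been obtained from special ansätze. Those of [2] describe particles in potential barriers. The wave-like solutions of Tsigaridas et al. [3] are bounded throughout space and time. Their waves have frequency $\omega_d$ and wavenumber $k_d$ with $\omega_d^2-k_d^2\ge4m^2$, so they lie in the gamma-ray region and must be driven by a current. The method of [4] assumes constant $\kappa_\mu$, and the recent solutions of [5] use a position-dependent mass. Source-free plane waves can be accommodated in [4, 5] when $\kappa_\mu$ is constant, but we show that for constant $m>0$ such spinors are never bounded.

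The closest general result is the polar form of the Dirac equation for singular, or flag-dipole, spinors, due to Fabbri and Bueno Rogerio [6] (see also [7]). Their decomposition is equivalent to Eq. (6) below, and their Eqs. (59) and (64)–(66) are frame-component versions of our Eqs. (8) and (9). Their remaining equations still contain the 4-potential, and they question whether such spinors can have convergent charge integrals.

In Section 2 we eliminate the 4-potential and obtain a closed hyperbolic system, from which we derive general existence and square-integrable solutions. In Section 3 we construct bounded solutions in source-free fields and in fields of arbitrarily low frequency. In Section 4 we show that the gamma-ray frequency found in [3] is a universal property of the spinor, although not of the field.

Functions are smooth unless stated otherwise. We write $\mathbf a=(a_1,a_2,a_3)$ and follow the conventions of [3], so that $q\mathbf E=\partial_t\mathbf a-\nabla a_0$ and $q\mathbf B=-\nabla\times\mathbf a$.

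## 2. The general degenerate solution and the corresponding 4-potentials

Write $\Psi=(R+L,\;R-L)^T$ with two-component spinors $R,L$. Then (1) becomes

$$\begin{aligned}
[\,i\partial_t+a_0+\boldsymbol\sigma\cdot(i\nabla+\mathbf a)\,]R&=mL,\\
[\,i\partial_t+a_0-\boldsymbol\sigma\cdot(i\nabla+\mathbf a)\,]L&=mR.
\end{aligned}\tag{2}$$

Since $\Psi^\dagger\gamma\Psi=4L^\dagger R$, degeneracy means $L^\dagger R=0$. Wherever $\Psi\neq0$, there is then a unique unit vector $\mathbf n$ with

$$(\boldsymbol\sigma\cdot\mathbf n)R=R,\qquad(\boldsymbol\sigma\cdot\mathbf n)L=-L. \tag{3}$$

It is the velocity of the Dirac current, and $\kappa_\mu=(1,-\mathbf n)$.

By (2), if one of $R,L$ vanishes on an open set, so does the other. Hence both are nonzero on an open dense subset of $\{\Psi\ne0\}$, and it suffices to describe the solutions there.

Let $\sigma^\mu=(1,\boldsymbol\sigma)$, $\bar\sigma^\mu=(1,-\boldsymbol\sigma)$ and $\xi^c=(-\bar\xi_2,\bar\xi_1)^T$. The map $\xi\mapsto\xi^c$ is antilinear and satisfies

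$$\xi^\dagger\xi^c=0,\qquad(\xi^c)^c=-\xi,\qquad(\bar\sigma^\mu\xi)^c=\sigma^\mu\xi^c. \tag{4}$$

Each $\xi\ne0$ defines real vectors $\mathbf e_1,\mathbf e_2,\mathbf n$ through

$$\boldsymbol\sigma\,\xi=\mathbf n\,\xi+(\mathbf e_1+i\mathbf e_2)\,\xi^c. \tag{5}$$

They form a right-handed orthonormal frame. This is immediate for $\xi=(1,0)^T$ and follows in general by scaling and $SU(2)$ covariance.

**Theorem 1.** *On a simply connected domain, the degenerate solutions to (1) with $R\neq0$ and $L\ne0$ are exactly the spinors*

$$R=e^{i\vartheta+\lambda}\xi,\qquad L=e^{i\vartheta-\lambda}\xi^c, \tag{6}$$

*where $\vartheta$ is any real function, and the nowhere-vanishing spinor $\xi$ and the real function $\lambda$ satisfy*

$$i\sigma^\mu\partial_\mu\xi=M\xi^c,\qquad M=m\cosh2\lambda, \tag{7}$$

$$\partial_t\lambda+\mathbf n\cdot\nabla\lambda=0. \tag{8}$$

*The 4-potentials corresponding to (6) are exactly*

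$$a_0=\partial_t\vartheta+s,\qquad
\mathbf a=\nabla\vartheta-m\sinh(2\lambda)\,\mathbf e_1-\mathbf n\times\nabla\lambda-s\,\mathbf n, \tag{9}$$

*where $s$ is any real function.*

*Proof.* Orthogonality of $R$ and $L$ is equivalent to $L=wR^c$ for a nowhere-vanishing function $w$. Writing $w=e^{2i\vartheta-2\lambda}$ and $\xi=e^{-i\vartheta-\lambda}R$ gives (6).

Put $b_\mu=a_\mu-\partial_\mu\vartheta$. Insert (6) into (2), and apply the conjugation (4) to the second equation. The result is

$$\begin{aligned}
i\sigma^\mu\partial_\mu\xi+(b_\mu+i\partial_\mu\lambda)\sigma^\mu\xi&=me^{-2\lambda}\xi^c,\\
i\sigma^\mu\partial_\mu\xi-(b_\mu+i\partial_\mu\lambda)\sigma^\mu\xi&=me^{2\lambda}\xi^c.
\end{aligned}$$

Half the sum is (7). Half the difference is

$$(b_\mu+i\partial_\mu\lambda)\sigma^\mu\xi=-m\sinh(2\lambda)\,\xi^c. \tag{10}$$

By (5), the components of (10) along $\xi$ and $\xi^c$ are

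$$b_0+\mathbf n\cdot\mathbf b+i(\partial_t\lambda+\mathbf n\cdot\nabla\lambda)=0,\qquad
(\mathbf e_1+i\mathbf e_2)\cdot(\mathbf b+i\nabla\lambda)=-m\sinh2\lambda .$$

The imaginary part of the first equation is (8). The other three real equations are

$$\mathbf n\cdot\mathbf b=-b_0,\qquad
\mathbf e_1\cdot\mathbf b=\mathbf e_2\cdot\nabla\lambda-m\sinh2\lambda,\qquad
\mathbf e_2\cdot\mathbf b=-\mathbf e_1\cdot\nabla\lambda,$$

which is (9) with $s=b_0$. Every step is reversible. ∎

The proof also holds for variable $m$, so it covers the solutions of [5]. The spinors of [3], which depend on two angles $\alpha,\beta$, have

$$e^{2\lambda}=\left|\cot\frac{\alpha-\beta}{2}\right|,\qquad M=\frac{m}{|\sin(\alpha-\beta)|},\qquad\omega_d^2-k_d^2=4M^2. \tag{11}$$

They are thus plane-wave solutions of (7) with constant $\lambda$.

Because the 4-potential does not appear in (7) and (8), a degenerate state determines its own evolution.

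**Theorem 2.** *(a) Let $\Psi_0$ be given on a simply connected open set $U\subset\mathbb R^3$, with $L_0^\dagger R_0=0$ and with $R_0,L_0$ nowhere zero. Near $\{0\}\times U$ there is a degenerate solution with initial value $\Psi_0$, for a suitable real 4-potential. Any two such solutions, whatever their 4-potentials, differ near $\{0\}\times U$ only by a phase factor.*

*(b) For every constant $\lambda$ and every $\xi_0\in L^2(\mathbb R^3)$, the data $R_0=e^\lambda\xi_0$, $L_0=e^{-\lambda}\xi_0^c$ extend to a degenerate square-integrable weak solution for all times, with $a_0=0$ and $|\mathbf a|\le m|\sinh2\lambda|$.*

*Proof.* (a) Write $\Psi_0$ in the form (6). Equations (7) and (8) read

$$\partial_t\xi+\boldsymbol\sigma\cdot\nabla\xi=-im\cosh(2\lambda)\,\xi^c,\qquad\partial_t\lambda+\mathbf n(\xi)\cdot\nabla\lambda=0.$$

In the five real unknowns $(\operatorname{Re}\xi,\operatorname{Im}\xi,\lambda)$, this is a quasilinear symmetric hyperbolic system, with coefficients that are smooth on $\{\xi\ne0\}$. For smooth data, such a system has a smooth solution near the initial surface, and the solution is locally unique [8]. Extend $\vartheta$ arbitrarily and apply Theorem 1.

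(b) For constant $\lambda$, Eq. (7) is a bounded real-linear perturbation of the Weyl equation, so it has a global solution $\xi\in C(\mathbb R;L^2)$. Take $\vartheta=a_0=0$. Set $\mathbf a=-m\sinh(2\lambda)\mathbf e_1$ where $\xi\ne0$, and $\mathbf a=0$ elsewhere. Then (10) holds almost everywhere, so (2) holds in the sense of distributions. ∎

Up to gauge, degenerate solutions are therefore parametrized locally by five arbitrary real functions of three variables.

The 4-potential in part (b) may be discontinuous at zeros of $\xi$. The following solutions have no zeros. They are built from an exponentially localized Klein–Gordon packet of the type found by Perel and Fialkovsky [9]. Related free Dirac packets appear in [10].

**Theorem 3.** *Fix $\lambda\in\mathbb R$ and $\ell>0$, and let $M=m\cosh2\lambda$. Using principal branches, set*

$$\varrho=\sqrt{|\mathbf x|^2+(\ell+it)^2},\qquad w=\ell+i(t+z),\qquad F=w^{-3/2}e^{-M\varrho},$$

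$$\xi=\begin{pmatrix}wF/\varrho\\ i(x+iy)F/\varrho-\bar F\end{pmatrix}. \tag{12}$$

*Then $R=e^\lambda\xi$, $L=e^{-\lambda}\xi^c$ is a degenerate solution for the bounded 4-potential $a_0=0$, $\mathbf a=-m\sinh(2\lambda)\mathbf e_1$. The spinor and the 4-potential are real-analytic on $\mathbb R^4$, and $|\Psi|\le C(t)e^{-M|\mathbf x|}$.*

*Proof.* The radicand never lies in $(-\infty,0]$, and $\operatorname{Re}w=\ell>0$. Hence $F$ and $\xi$ are analytic, and the first component of $\xi$ never vanishes.

With $\tau=\ell+it$, the operator $\Box=\partial_t^2-\nabla^2$ is minus the Laplacian in $(\tau,x,y,z)$. The function $w=\tau+iz$ is linear and has a null gradient in these variables, so

$$-\Box\big(w^kG(\varrho)\big)=w^k\Big(G''+\frac{3+2k}{\varrho}G'\Big).$$

Taking $k=-3/2$ gives $(\Box+M^2)F=0$.

For any spinor $\eta$ with $(\Box+M^2)\eta=0$, put $\xi=i\bar\sigma^\mu\partial_\mu\eta-M\eta^c$. By (4),

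$$i\sigma^\mu\partial_\mu\xi=M^2\eta-iM\sigma^\mu\partial_\mu\eta^c=M\xi^c.$$

The choice $\eta=(F/M,0)^T$ gives (12), because $(\partial_t-\partial_z)w=0$ and $(\partial_t-\partial_z)\varrho=iw/\varrho$. Theorem 1 now applies.

The decay follows from $\operatorname{Re}\varrho\ge|\mathbf x|-|t|$, since the other factors in (12) are bounded at fixed $t$. ∎

For $\lambda=0$ this is a free Majorana packet. For $\lambda\ne0$ it is a flag-dipole spinor with finite charge.

## 3. Wave-like solutions and the corresponding electromagnetic fields

### 3.1. Source-free standing waves

For $\omega=2\nu>0$, define

$$\mathbf n=(\cos\omega t,\sin\omega t,0),\qquad\mathbf v=(-\sin\omega t,\cos\omega t,0),\qquad\zeta=(e^{-i\nu t},e^{i\nu t})^T.$$

Consider the 4-potential

$$a_0=0,\qquad\mathbf a=h(z)\,\mathbf v,\qquad h(z)=h_0\cos\omega z. \tag{13}$$

It is the sum of two counter-propagating circularly polarized vacuum waves. Its fields,

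$$q\mathbf E=-\omega h_0\cos(\omega z)\,\mathbf n,\qquad q\mathbf B=-\omega h_0\sin(\omega z)\,\mathbf n, \tag{14}$$

satisfy Maxwell's equations without charges or currents.

Borzdov [11] reduced the Dirac equation in such waves to ordinary differential equations for a bispinor. We exhibit a two-dimensional subsystem consisting of degenerate solutions and prove that it has bounded solutions.

**Theorem 4.** *For every $h_0\in\mathbb R$ and every $\omega>2(m+|h_0|)$, Eq. (1) with the 4-potential (13) has a bounded, nowhere-vanishing degenerate solution*

$$R=f(z)\,\zeta,\qquad L=i\,g(z)\,\sigma_3\zeta. \tag{15}$$

*Its density is independent of time and periodic in $z$.*

*Proof.* Since $\zeta^\dagger\sigma_3\zeta=0$, the spinor (15) satisfies $L^\dagger R=0$. We have

$$i\partial_t\zeta=\nu\sigma_3\zeta,\qquad(\boldsymbol\sigma\cdot\mathbf v)\zeta=-i\sigma_3\zeta,\qquad(\boldsymbol\sigma\cdot\mathbf v)\sigma_3\zeta=i\zeta.$$

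Hence, for any real profile $h(z)$, the system (2) is equivalent to

$$Y'=N(z)Y,\qquad Y=\begin{pmatrix}f\\g\end{pmatrix},\qquad N=(h+i\nu)\sigma_3+m\sigma_1. \tag{16}$$

For the profile (13), let $\Delta$ be the trace of the monodromy matrix over one period $2\pi/\omega$. This matrix has determinant $1$ because $N$ is traceless. We show that $-2\le\Delta<2$.

*The trace is real and at least $-2$.* Let $T(z)$ be the transfer matrix from $-z$ to $z$. As $N$ is even, $T'=NT+TN$ with $T(0)=1$. As $N$ is symmetric, the transpose of $T$ solves the same problem, so $T$ is symmetric.

Now take $T=T(\pi/2\omega)$. Since $N(z+\pi/\omega)=\sigma_1\overline{N(z)}\sigma_1$, the monodromy matrix is $\sigma_1\bar T\sigma_1T$. Using $T_{12}=T_{21}$ and $T_{11}T_{22}=1+T_{12}^2$, we obtain

$$\Delta=2\operatorname{Re}(T_{11}\bar T_{22})+2|T_{12}|^2\ \ge\ -2|1+T_{12}^2|+2|T_{12}|^2\ \ge\ -2 .$$

*The trace differs from $2$ whenever $|h_0|<\nu-m$.* If $\Delta=2$, then (16) has a periodic solution $Y\ne0$. Multiplying (16) by $-i\sigma_3$ gives

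$$(K-\nu)Y=-ihY,\qquad K=-i\sigma_3\partial_z-m\sigma_2 .$$

On $2\pi/\omega$-periodic functions, $K$ is self-adjoint with eigenvalues $\pm\sqrt{m^2+j^2\omega^2}$, $j\in\mathbb Z$. Their distance from $\nu=\omega/2$ is at least $\nu-m$. Thus $(\nu-m)\|Y\|_2\le|h_0|\,\|Y\|_2$, a contradiction.

*Conclusion.* At $h_0=0$ we have $\Delta=2\cos\big(\pi\sqrt{1-m^2/\nu^2}\big)<2$. By continuity, $\Delta<2$ on the whole interval $|h_0|<\nu-m$. The eigenvalues of the monodromy matrix therefore have modulus one.

An eigenvector gives a nonzero solution with $Y(z+2\pi/\omega)=e^{i\theta}Y(z)$, $\theta\in\mathbb R$. The density $\Psi^\dagger\Psi=4(|f|^2+|g|^2)$ is then periodic and positive. ∎

Theorem 7 below excludes bounded solutions of the form (15) when $\omega<2m$, so the threshold is sharp as $h_0\to0$. A boost along $z$ gives two waves of different frequencies, subject only to $\omega_1\omega_2>4(m+|h_0|)^2$. One of them may therefore be optical.

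These solutions differ from those of [3] in an essential way. In Eqs. (7), (15) and (16) of [3], a constant choice of $s$ cancels the rotating part of the 4-potential, so all those spinors are gauge equivalent to free solutions.

For $h_0\neq0$, this never happens for (15). If $a_\mu+s\kappa_\mu=\partial_\mu\vartheta$, then $\partial_z\vartheta=0$ and $\mathbf v\cdot\nabla\vartheta=h(z)$, which is impossible for nonconstant $h$.

### 3.2. A single vacuum wave

The second wave in Theorem 4 cannot be dropped, at least for finite superpositions of the Volkov modes [12].

**Theorem 5.** *Let $a_0=a_3=0$, and let $a_1+ia_2$ be a nonconstant function of $u=t-z$. No nonzero finite sum of solutions of the form*

$$\exp\big[i(k_1x+k_2y)-ip(t+z)/2\big]\,\psi(u),\qquad p,k_1,k_2\in\mathbb R,$$

*is degenerate.*

*Proof.* Put $\Pi=a_1+ia_2-k_1-ik_2$. For one mode, two of the four equations (2) are algebraic:

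$$pR_1=mL_1-\bar\Pi R_2,\qquad pL_2=mR_2+\Pi L_1.$$

The other two then show that $R_2$ and $L_1$ both satisfy $2ip\,\partial_uX=(m^2+|\Pi|^2)X$. If $p=0$, then $R_2=L_1=0$, and (2) forces the whole mode to vanish. Every nonzero mode therefore has $p\ne0$ and

$$R=e^{iS}\begin{pmatrix}mQ-\bar\Pi P\\ pP\end{pmatrix},\qquad
L=e^{iS}\begin{pmatrix}pQ\\ mP+\Pi Q\end{pmatrix},$$

with a real phase $S$ and constants $(P,Q)\ne(0,0)$. For two modes labelled $j$ and $l$,

$$L^{(j)\dagger}R^{(l)}=e^{i(S_l-S_j)}\Big[m\big(p_j\bar Q_jQ_l+p_l\bar P_jP_l\big)+\big(p_l\bar\Pi_j-p_j\bar\Pi_l\big)\bar Q_jP_l\Big]. \tag{17}$$

We may assume that the triples $(p,k_1,k_2)$ in the sum are distinct. At fixed $u$, every Fourier coefficient of $L^\dagger R$ with respect to $(t+z,x,y)$ must vanish. If all modes have the same $p$, the constant coefficient is $mp\sum_j(|P_j|^2+|Q_j|^2)\ne0$, a contradiction.

Otherwise, let $j$ and $l$ be the first and last modes in the lexicographic order of the triples, so that $p_j\ne p_l$. No other pair has the same difference of triples. Hence (17) vanishes, and so does the expression with $j$ and $l$ exchanged. Since $a_1+ia_2$ is not constant, this requires

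$$\bar Q_jP_l=0,\qquad\bar Q_lP_j=0,\qquad p_j\bar Q_jQ_l+p_l\bar P_jP_l=0.$$

If $Q_j\ne0$, then $P_l=0$ and so $Q_l\ne0$. If $Q_j=0$, then $P_j\ne0$, so $Q_l=0$ and $P_l\ne0$. In both cases the third equation fails. ∎

### 3.3. Waves of arbitrarily low frequency

**Theorem 6.** *For all real $h_0$, $\omega$ and $k'$ with $k'>\omega\ge0$, Eq. (1) has a bounded, nowhere-vanishing degenerate solution for the 4-potential*

$$a_0=0,\qquad\mathbf a=h_0\big(\cos(k'z-\omega t),\ \sin(k'z-\omega t),\ 0\big). \tag{18}$$

*Proof.* Equation (1) is Lorentz covariant and $L^\dagger R$ is a scalar. After a boost along $z$ with velocity $\omega/k'$, it suffices to treat $\mathbf a=h_0(\cos kz,\sin kz,0)$, where $k=\sqrt{k'^2-\omega^2}$.

The orthogonal spinors $\zeta_\pm=(e^{-ikz/2},\pm e^{ikz/2})^T$ satisfy

$$\boldsymbol\sigma\cdot(i\nabla+\mathbf a)\,\zeta_\pm=(k/2\pm h_0)\,\zeta_\pm .$$

Define $\tau_\pm$ and $E_\pm$ by $m\sinh\tau_\pm=k/2\pm h_0$ and $E_\pm=m\cosh\tau_\pm$, and set

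$$\begin{aligned}
R&=e^{-\tau_+/2}e^{-iE_+t}\zeta_+ + e^{\tau_-/2}e^{iE_-t}\zeta_-,\\
L&=e^{\tau_+/2}e^{-iE_+t}\zeta_+ - e^{-\tau_-/2}e^{iE_-t}\zeta_- .
\end{aligned}\tag{19}$$

The $\zeta_+$ and $\zeta_-$ parts each solve (2), because $\cosh\tau\pm\sinh\tau=e^{\pm\tau}$. Moreover $L^\dagger R=|\zeta_+|^2-|\zeta_-|^2=0$, and the density is a positive constant. ∎

For $\omega>0$, the field (18) is a circularly polarized wave in a medium with refractive index $k'/\omega>1$. For $\omega=0$ it is a static helical magnetic field. Exact modes in such waves have long been studied [13, 14]. What matters here is that the particular combination (19) is degenerate for every frequency, amplitude and refractive index above one.

## 4. The rotation of the spin and some further remarks

By (3), the spin density of any degenerate solution is

$$R^\dagger\boldsymbol\sigma R+L^\dagger\boldsymbol\sigma L=(|R|^2-|L|^2)\,\mathbf n. \tag{20}$$

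Thus $\mathbf n$ is always the spin axis. In the standing wave it is parallel to both fields (14), so the synchronization found in [3] also occurs in vacuum. In the static field of Theorem 6, however, the field does not rotate in time at all.

The property common to all cases is a lower bound on the rotation of $\mathbf n$ itself. Helical light-speed motion on the Compton scale is known for free Majorana spinors [15]. The following bound holds in every electromagnetic field.

**Theorem 7.** *Let $\Psi$ be a degenerate $C^1$ solution for any continuous real 4-potential. Fix a time at which $\Psi$ is defined on $\mathbb R^3$ and is not identically zero. Let $\Omega$ be the supremum of $|\partial_t\mathbf n|$ over $\{\Psi\ne0\}$ at that time. If $\int e^{-\varepsilon|\mathbf x|}\Psi^\dagger\Psi\,d^3x<\infty$ for some $\varepsilon\ge0$, then*

$$\Omega+\varepsilon\ge2m. \tag{21}$$

*In particular, $\Omega\ge2m$ for every bounded solution. For a square-integrable solution,*

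$$\int|\partial_t\mathbf n|\,\Psi^\dagger\Psi\,d^3x\ \ge\ 2m\int\Psi^\dagger\Psi\,d^3x. \tag{22}$$

*Proof.* Let $\mathbf V=L^\dagger\boldsymbol\sigma R$. Multiply the first equation (2) on the left by $L^\dagger$, multiply the adjoint of the second on the right by $R$, and add. The terms containing $\mathbf a$ cancel, leaving the Gordon-type identity

$$i\big(L^\dagger\partial_tR-(\partial_tL)^\dagger R\big)+2a_0L^\dagger R+i\nabla\cdot\mathbf V=m\big(|R|^2+|L|^2\big).$$

Since $L^\dagger R=0$, the term containing $a_0$ vanishes and the first bracket equals $2L^\dagger\partial_tR$. Differentiating $(\boldsymbol\sigma\cdot\mathbf n)R=R$ and multiplying by $L^\dagger$ gives $2L^\dagger\partial_tR=\partial_t\mathbf n\cdot\mathbf V$. At zeros of $\Psi$ the left side vanishes, and we set $\partial_t\mathbf n=0$ there. Therefore

$$i\big(\partial_t\mathbf n\cdot\mathbf V+\nabla\cdot\mathbf V\big)=\tfrac m2\,\Psi^\dagger\Psi. \tag{23}$$

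For every real vector $\mathbf c$,

$$|\mathbf c\cdot\mathbf V|\le|\mathbf c|\,|R|\,|L|\le\tfrac14|\mathbf c|\,\Psi^\dagger\Psi.$$

Multiply (23) by a compactly supported Lipschitz function $\phi\ge0$ and integrate by parts. This gives

$$2m\int\phi\,\Psi^\dagger\Psi\,d^3x\le\int\big(\phi\,|\partial_t\mathbf n|+|\nabla\phi|\big)\Psi^\dagger\Psi\,d^3x .$$

Take $\phi=e^{-\varepsilon|\mathbf x|}\chi(\mathbf x/r)$, where $0\le\chi\le1$ is a smooth cutoff equal to one near the origin, and let $r\to\infty$. This proves (21), and for $\varepsilon=0$ it proves (22). For bounded $\Psi$, every $\varepsilon>0$ is admissible. ∎

The bound (21) is sharp at both ends:

- The solutions of [3] have $|\partial_t\mathbf n|=2m/|\sin(\alpha-\beta)|$, which equals $2m$ when $\alpha-\beta=\pi/2$.
- The solution of (7) with $\lambda=0$ and $\xi=(e^{mx-i\pi/4},0)^T$ has $\Omega=0$, and every $\varepsilon>2m$ is admissible.

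Theorem 7 also shows that a degenerate solution with time-independent $\mathbf n$ is neither bounded nor square integrable. Hence no electromagnetic field supports a degenerate stationary bound state. The theorem also explains why the massive solutions of [4] contain real exponentials. They can be made to decay along coordinate axes, but not in all directions.

## 5. Conclusions

Degenerate solutions to the massive Dirac equation are governed by the Majorana equation (7) and the transport equation (8), and their 4-potentials are given by (9). They exist locally in time for all smooth degenerate data with both chiral parts nonzero. They include globally analytic states that are exponentially localized in three dimensions.

Bounded degenerate solutions require neither a driving current nor a gamma-ray field: Theorem 4 removes the first restriction and Theorem 6 the second. What cannot be removed is the rotation of the spin axis at the scale $2m$, which is about $2.5\times10^{20}$ Hz for electrons.

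Two questions remain open. We have not proved global existence in time for general nonconstant $\lambda$. We also do not know whether bounded degenerate solutions exist in a nonzero field that is both source-free and entirely of low frequency.
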